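\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Ad}{\op{Ad}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\GL}{\op{GL}}
\newcommand{\rb}{\bar{\rho}}

\begin{document}
\title[The $\mu=0$ conjecture at obstructed primes]{On the $\mu$ equals zero conjecture for adjoint fine Selmer groups at small and obstructed primes}
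\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $k\geq 4$ and arbitrary level. We prove that the fine Selmer group of $\Ad\rho_{f,\fp}(1)$ has $\mu$-invariant zero at every odd prime $\fp\mid p$ which is not a congruence prime, unless $\rb_{f,\fp}$ is induced from the quadratic subfield of $\Q(\mu_p)$. The prime may be small or divide the level, and the deformation problem may be obstructed. The same holds for $k=2,3$ apart from one explicit local configuration in each weight. For the symmetric square of an elliptic curve we show that $\mu\leq 1$ at all but finitely many primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $F_{\cyc}$ the cyclotomic $\Z_p$-extension of a number field $F$. Iwasawa conjectured that the $p$-ranks of the class groups stay bounded along this tower, or equivalently that their $\mu$-invariant is zero. Ferrero and Washington \cite{FW} proved this for abelian fields. Coates and Sujatha \cite{CS} predicted the corresponding statement for the fine Selmer group of an elliptic curve, and the prediction was extended to all $p$-adic Galois representations in \cite{LS}. For the Tate module of an elliptic curve over $\Q$, Geng and Zhai \cite{GZ} have recently established it at all but finitely many primes.

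This article concerns the adjoint representation of a newform $f$ of weight $k\geq2$ and level $N$. Deo, Ray and Sujatha \cite{DRS} showed that the conjecture holds for $\Ad\rho_{f,\fp}(1)$ when the deformation problem of $\rb_{f,\fp}$ is unobstructed. From the work of Weston \cite{We1,We2} they deduced their main result, \cite[Theorem 4.6]{DRS}. For $k>2$ it gives $\mu=0$ outside a finite set of primes. If $N$ is squarefree and $C$ is the conductor of the nebentypus, the set is made explicit: it consists of the congruence primes of $f$ and the primes $\fp\mid p$ with
\begin{equation}\label{old}
p\leq k+1\qquad\text{or}\qquad p\ \Big|\ N\varphi(N)\prod_{\ell\mid (N/C)}(\ell+1).
\end{equation}
For $k=2$ the result is stated for a set of primes of density one. Weston's theorem there omits, besides a finite set, the primes with $a_p(f)^2\equiv\epsilon(p)\pmod\fp$, where $\epsilon$ is the nebentypus. Hatley \cite{Ha} gave a list like \eqref{old} for general $N$, and Guiraud \cite{Gu} studied unobstructedness in higher rank. Such lists cannot be dispensed with in this approach, since the deformation problem really is obstructed at some of the listed primes (Remark \ref{obstructed}).

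Our main result, Theorem \ref{main}, removes all the conditions \eqref{old} and the hypothesis on $N$. For $k\geq4$ it proves the conjecture for $\Ad\rho_{f,\fp}(1)$ at every odd prime $\fp$ which is not a congruence prime and at which $\rb_{f,\fp}$ is not induced from the quadratic subfield of $\Q(\mu_p)$. (Congruences between $f$ and its Galois conjugates are counted; see Remark \ref{compare}.) For $k=3$ we must also omit the non-ordinary primes above $3$ when $3\nmid N$. For $k=2$ we must also omit the primes $\fp\nmid N$ at which $\rb_{f,\fp}$ is locally a direct sum $\chi\oplus\chi\omega$, where $\omega$ is the mod $p$ cyclotomic character. As an application we obtain forms without complex multiplication, among them Ramanujan's $\Delta$, for which the conjecture holds for $\Ad\rho_{f,p}(1)$ at \emph{every} odd prime (Corollaries \ref{levelone} and \ref{curves}).

The article is arranged as follows. Section \ref{prelim} fixes notation. In Section \ref{crit} we replace the vanishing of $H^2$ by the vanishing of a Selmer group whose local conditions consist of the classes killed by the cyclotomic tower (Theorem \ref{criterion}). This is the usual control argument, applied to the residual representation as in \cite{LS}; for related criteria see \cite{RS}. In Section \ref{adj} we show that, with two exceptions, these local conditions are orthogonal to the tangent spaces of the minimal deformation problem of Khare and Wintenberger. This holds even at places where there is a local obstruction. It follows that $\mu=0$ as soon as a suitable twist of $\rb$ has a unique minimal lift (Theorem \ref{residual}), a condition which can also be met at congruence primes of $f$. We then produce such a twist by counting multiplicities, following Ash and Stevens \cite{AS} and in the spirit of Breuil and M\'ezard \cite{BM}. The untwisted adjoint representation is treated along the way (Corollary \ref{untwisted}). Section \ref{two} deals with the primes omitted in weight two. For elliptic curves, their role in deformation theory was pointed out by David and Weston \cite{DW}. We show that $\mu=0$ at such a prime if the companion representation has a unique minimal lift, and that for an elliptic curve $\mu\leq1$ at all but finitely many primes (Theorems \ref{companion} and \ref{elliptic}).

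We do not prove the conjecture for all $f$ at all primes. In particular we do not show that, in weight two, it fails at only finitely many primes.

\section{Preliminaries}\label{prelim}

The prime $p$ is always odd. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$. We enlarge $\cO$ when convenient, which does not affect the vanishing statements below. Write $\chi_p$ for the cyclotomic character and $\omega$ for its reduction.

Let $S$ be a finite set of places of $F$ containing those above $p$ and $\infty$. Let $F_S$ be the maximal extension of $F$ unramified outside $S$, and put $G_{F,S}=\op{Gal}(F_S/F)$. Put $\Gamma=\op{Gal}(F_{\cyc}/F)$ and $\Lambda=\cO[[\Gamma]]$, and let $F_n$ be the $n$-th layer of $F_{\cyc}$. The fine Selmer group of a discrete $p$-primary $G_{F,S}$-module $M$ is
\[
\cR(M/F_{\cyc})=\ker\Big(H^1(F_S/F_{\cyc},M)\longrightarrow\bigoplus_{w\mid S}H^1(F_{\cyc,w},M)\Big).
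\]
Archimedean places contribute nothing here. For $\rho:G_{F,S}\to\GL_n(\cO)$, let $\mathbf A(\rho)$ be the associated divisible module, $\mathbf V_{\rb}=\mathbf A(\rho)[\varpi]$, and $\rho^*=\rho^\vee(1)$. Let $Y(\rho)$ be the Pontryagin dual of $\cR(\mathbf A(\rho)/F_{\cyc})$, and $\mu^{\op{fn}}(\rho)$ its $\mu$-invariant.

\begin{definition}
We say that $\rho$ satisfies \textup{(A)} if $Y(\rho)$ is $\Lambda$-torsion with $\mu^{\op{fn}}(\rho)=0$, and the weak Leopoldt conjecture $H^2(F_S/F_{\cyc},\mathbf A(\rho^*))=0$ holds for $\rho^*$.
\end{definition}

\begin{proposition}[Deo--Ray--Sujatha]\label{H2}
If $H^2(F_S/F_{\cyc},\mathbf V_{\rb^*})=0$, then $\rho$ satisfies \textup{(A)}.
\end{proposition}
\begin{proof}
See \cite[Lemma 3.6]{DRS}.
\end{proof}

The next statement is a well-known consequence of \cite{FW}.

\begin{proposition}\label{abelian}
Let $F=\Q$. If every composition factor of $\rb\otimes\bar\F_p$ is a character, then $\rho$ satisfies \textup{(A)}.
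\end{proposition}
\begin{proof}
Let $L\subset\Q_S$ be the field cut out by these characters and $\omega$. It is abelian of degree prime to $p$. Its $\mu$-invariant vanishes by \cite{FW}, so $H^2(\Q_S/L_{\cyc},\F_p)=0$; see \cite[Chapter XI, \S3]{NSW}. Restriction and d\'evissage give $H^2(\Q_S/\Q_{\cyc},\mathbf V_{\rb^*})=0$.
\end{proof}

\section{A criterion for $\mu=0$ in the presence of local obstructions}\label{crit}

Let $v$ be a finite place of $F$. Write $G_v$ for the absolute Galois group of $F_v$, and $H_v$ for that of $F_vF_{\cyc}$. Then $\Gamma_v=G_v/H_v$ is isomorphic to $\Z_p$. For a finite $\F[G_v]$-module $M$, put
\[
\cK_v(M)=\ker\big(H^1(G_v,M)\to H^1(H_v,M)\big)=H^1(\Gamma_v,M^{H_v}).
\]

\begin{lemma}\label{local}
The following assertions hold.
\begin{enumerate}
\item $\dim\cK_v(M)=\dim H^0(G_v,M)$.
\item If $v\nmid p$, then $\cK_v(M)=H^1_{\op{ur}}(G_v,M)$.
\item If $M'\subset M$ is a submodule with $H^0(G_v,M/M')=0$, then $\cK_v(M)$ lies in the image of $H^1(G_v,M')$.
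\end{enumerate}
\end{lemma}
\begin{proof}
The invariants and coinvariants of $\Gamma_v$ on the finite module $M^{H_v}$ have the same dimension, which gives (1). If $v\nmid p$, then $F_vF_{\cyc}/F_v$ is unramified. So $\cK_v(M)\subset H^1_{\op{ur}}(G_v,M)$, and the dimensions agree by (1). In (3), the pro-$p$ group $\Gamma_v$ fixes no non-zero vector of $(M/M')^{H_v}$. This module is therefore zero, and $M^{H_v}=(M')^{H_v}$.
\end{proof}

For a finite $\F[G_{F,S}]$-module $M$, let $H^1_{\cK}(F,M)$ be the group of classes in $H^1(F_S/F,M)$ whose restriction lies in $\cK_v(M)$ for every finite $v\in S$.

\begin{theorem}\label{criterion}
Let $\rho:G_{F,S}\to\GL_n(\cO)$ satisfy $H^0(F,\mathbf V_{\rb})=0$. Then
\[
H^1_{\cK}(F,\mathbf V_{\rb})\simeq\cR(\mathbf V_{\rb}/F_{\cyc})^\Gamma .
\]
If this group is zero, then $\cR(\mathbf V_{\rb}/F_{\cyc})=0$ and $\rho$ satisfies \textup{(A)}.
\end{theorem}
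\begin{proof}
As $\Gamma$ is pro-$p$, we have $H^0(F_{\cyc},\mathbf V_{\rb})=0$. Hence restriction identifies $H^1(F_S/F_n,\mathbf V_{\rb})$ with the $\op{Gal}(F_{\cyc}/F_n)$-invariants of $H^1(F_S/F_{\cyc},\mathbf V_{\rb})$. The case $n=0$ gives the isomorphism.

Suppose that the group is zero. Then $\cR(\mathbf V_{\rb}/F_{\cyc})=0$, again because $\Gamma$ is pro-$p$. So for every $n$, the group $H^1(F_S/F_n,\mathbf V_{\rb})$ has no non-zero class which is trivial at all places above $S$. By Poitou--Tate duality \cite[Theorem 8.6.7]{NSW}, the map
\[
H^2(F_S/F_n,\mathbf V_{\rb^*})\longrightarrow\bigoplus_{w\mid S}H^2(F_{n,w},\mathbf V_{\rb^*})
\]
is injective. The direct limit of the targets is zero, since each $H_v$ has $p$-cohomological dimension at most one. Now apply Proposition \ref{H2}.
\end{proof}

\begin{remark}
When $H^0(F,\mathbf V_{\rb})=0$, the hypothesis $H^2(F_S/F,\mathbf V_{\rb^*})=0$ of \cite{DRS} says that $H^1_{\cK}(F,\mathbf V_{\rb})=0$ and that, in addition, $H^0(G_v,\mathbf V_{\rb})=0$ for all finite $v\in S$. Theorem \ref{criterion} drops the second requirement.
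\end{remark}

\section{The adjoint representation of a modular form}\label{adj}

From now on $F=\Q$, and $I_\ell\subset G_\ell$ is the inertia group. We consider representations $\tau:G_\Q\to\GL_2(\F)$ with the following property.
\begin{equation}\tag{H}
\tau\text{ is odd, and its restriction to }G_{\Q(\mu_p)}\text{ is absolutely irreducible.}
\end{equation}
By Clifford's theorem, an odd absolutely irreducible $\tau$ which fails (H) is induced from the quadratic subfield of $\Q(\mu_p)$. Put $W=\Ad^0\tau$. The trace form identifies $W^*$ with $W(1)$, and (H) gives $H^0(\Q,W)=H^0(\Q,W(1))=0$.

\subsection{Minimal lifts}
Let $k(\tau)\geq2$ and $N(\tau)$ be Serre's weight and level \cite{Se2}. Let $\epsilon_\tau$ be the Teichm\"uller lift of $\omega^{1-k(\tau)}\det\tau$. We call $\tau$ \emph{normalized} if it satisfies (H), is ramified at $p$, and has $k(\tau)\leq p+1$. If $\tau$ is normalized and $\tau|_{G_p}$ is reducible, then by Serre's recipe there is a unique $G_p$-stable line $D$ with unramified quotient. Inertia acts on $D$ by $\omega^{k(\tau)-1}$.

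A deformation of a normalized $\tau$ is \emph{minimal} if it has determinant $\epsilon_\tau\chi_p^{k(\tau)-1}$ and satisfies the following local conditions.
\begin{itemize}
\item At $\ell\neq p$ it is minimally ramified in the sense of Diamond \cite{Di}. If $\tau(I_\ell)$ has order prime to $p$, this means that reduction is injective on the image of $I_\ell$. If $\tau|_{I_\ell}$ is a character times a non-trivial unipotent representation, it means that the deformation has the same shape, the character being lifted by Teichm\"uller. These are the only cases unless $(\ell,p)=(2,3)$.
\item If $k(\tau)=2$ or $\tau|_{G_p}$ is irreducible, it is Fontaine--Laffaille of weight $k(\tau)$ at $p$. For $k(\tau)=2$ this means finite flat.
\item Otherwise it is ordinary at $p$: it has a $G_p$-stable line lifting $D$, with unramified quotient.
\end{itemize}
If $k(\tau)=2$ and $\tau|_{G_p}$ is reducible, the connected--\'etale sequence shows that minimal deformations again have a stable line lifting $D$.

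Let $R_\tau$ be the universal minimal deformation ring, and $\cL_v\subset H^1(G_v,W)$ the tangent space of the condition at $v$.

\begin{theorem}[Khare--Wintenberger]\label{KW}
Let $\tau$ be normalized.
\begin{enumerate}
\item The local conditions are formally smooth. One has $\cL_\ell=H^1_{\op{ur}}(G_\ell,W)$ for $\ell\neq p$, and $\dim\cL_p=1+\dim H^0(G_p,W)$.
\item The ring $R_\tau$ is a finite $\cO$-module.
\item Every $\bar\Q_p$-point of $R_\tau$ comes from a newform of weight $k(\tau)$, level $N(\tau)$ and nebentypus $\epsilon_\tau$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) and (2), see \cite[\S3]{KW1} when $k(\tau)\neq p$, and \cite[\S3 and Theorem 10.1]{KW3} in general. The local results rest on work of Ramakrishna, Diamond, Taylor and B\"ockle. Part (3) follows from Serre's conjecture and the lifting theorem \cite[Theorem 4.1]{KW2}, since these points are crystalline of weight at most $p+1$ and have conductor $N(\tau)$.
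\end{proof}

\begin{theorem}[Newton--Thorne]\label{NT}
Let $g$ be a newform of weight at least two which does not have complex multiplication by a subfield of $\Q(\mu_{p^\infty})$. Then the Bloch--Kato Selmer group $H^1_f(\Q,\Ad^0\rho_g\otimes\Q_p)$ is zero.
\end{theorem}
\begin{proof}
This is a case of \cite[Theorem 5.4]{NT}.
\end{proof}

\begin{definition}
For normalized $\tau$, let $m(\tau)$ be the number of newforms $g$ with coefficients in $\bar\Q_p$, of weight $k(\tau)$, level $N(\tau)$ and nebentypus $\epsilon_\tau$, such that $\rho_g$ is a minimal lift of $\tau$. We call $\tau$ \emph{rigid} if $m(\tau)=1$.
\end{definition}

\begin{proposition}\label{count}
Let $\tau$ be normalized. The Selmer group $H^1_{\cL}(\Q,W)$ and the dual Selmer group $H^1_{\cL^\perp}(\Q,W(1))$ have the same dimension $s$, and $m(\tau)\geq2^s$. In particular $m(\tau)\geq1$.
\end{proposition}
\begin{proof}
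In the Greenberg--Wiles formula, $p$ contributes $+1$, the real place contributes $-1$, and all other terms vanish. So the two dimensions agree. As the local conditions are formally smooth, obstruction theory \cite{Bo} gives a presentation
\[
R_\tau\simeq\cO[[x_1,\dots,x_s]]/(f_1,\dots,f_s)
\]
in which each $f_i$ lies in $(x_1,\dots,x_s)^2$ modulo $\varpi$. By Theorem \ref{KW}(2), the sequence $\varpi,f_1,\dots,f_s$ is regular. Hence $R_\tau$ is free over $\cO$. Its rank is the length of $R_\tau/\varpi$, which is at least the product of the orders of the $f_i$ modulo $\varpi$, and so at least $2^s$.

Consider the point of $R_\tau[1/p]$ attached to a newform $g$. Its first-order deformations are constant on $I_\ell$ for $\ell\neq p$. They are crystalline at $p$, being Fontaine--Laffaille, or ordinary of weight greater than two. So the tangent space lies in the group of Theorem \ref{NT}, which applies by (H). Thus $R_\tau[1/p]$ is reduced, and by Theorem \ref{KW}(3) the rank of $R_\tau$ is $m(\tau)$.
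\end{proof}

\subsection{Rigid representations}

\begin{definition}
A normalized $\tau$ is \emph{anomalous} if one of the following holds:
\begin{enumerate}[(a)]
\item $k(\tau)=2$ and $\tau|_{G_p}\simeq\chi\oplus\chi\omega$ for a character $\chi$ of $G_p$;
\item $p=k(\tau)=3$ and $\tau|_{G_p}$ is irreducible.
\end{enumerate}
\end{definition}

\begin{lemma}\label{orth}
Let $\tau$ be normalized. Then $\cK_\ell(W(1))=\cL_\ell^\perp$ for $\ell\neq p$. If $\tau$ is not anomalous, then $\cK_p(W(1))\subset\cL_p^\perp$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{local}(2), because the unramified subgroups are exact annihilators of one another.

Suppose that $\tau|_{G_p}$ is irreducible. A non-zero element of $H^0(G_p,W(1))$ is an isomorphism $\tau|_{G_p}\simeq\tau|_{G_p}\otimes\omega$. Taking determinants gives $p=3$, so $k(\tau)\in\{2,3\}$. If $k(\tau)=2$, inertia acts on the two sides by $\omega_2\oplus\omega_2^3$ and $\omega_2^5\oplus\omega_2^7$, where the fundamental character $\omega_2$ has order $8$. These differ. So outside case (b) we have $H^0(G_p,W(1))=0$, and $\cK_p(W(1))=0$.

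Suppose that $\tau|_{G_p}$ is reducible, with characters $\chi_1$ on $D$ and $\chi_2$ on the quotient. Let $\mathfrak b\subset W$ consist of the elements which preserve $D$, and $\mathfrak n\subset\mathfrak b$ of those which kill $D$. Minimal deformations have a stable line lifting $D$, so $\cL_p$ lies in the image of $H^1(G_p,\mathfrak b)$. Since $\mathfrak n$ and $\mathfrak b$ are orthogonal for the trace form, $\cL_p^\perp$ contains the image of $H^1(G_p,\mathfrak n(1))$. By Lemma \ref{local}(3), it is enough to show that $(W/\mathfrak n)(1)$ has no non-zero invariants.

Restriction to $D$ gives $W/\mathfrak n\simeq\op{Hom}(D,\tau)$. A non-zero invariant therefore gives a stable line in $\tau$ with character $\chi_1\omega^{-1}$. This line is not $D$, because $\omega\neq1$ on $G_p$. Hence $\tau|_{G_p}$ splits and $\chi_1=\chi_2\omega$. As $\chi_2$ is unramified, $k(\tau)=2$ and we are in case (a).
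\end{proof}

\begin{theorem}\label{residual}
Let $\rho:G_{\Q,S}\to\GL_2(\cO)$ be a representation whose reduction is a twist of a normalized $\tau$ by a character.
\begin{enumerate}
\item If $\tau$ is not anomalous, then
\[
\dim_\F\cR(\Ad^0\rb(1)/\Q_{\cyc})^\Gamma\leq\log_2m(\tau).
\]
\item If $\tau$ is rigid and not anomalous, then $\Ad^0\rho(1)$ and $\Ad\rho(1)$ satisfy \textup{(A)}.
\item If $\tau$ is rigid and $\op{End}_{G_p}(\tau)=\F$, then $\Ad^0\rho$ and $\Ad\rho$ satisfy \textup{(A)}.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\Ad^0\rb=W$. If $\tau$ is not anomalous, Lemma \ref{orth} gives $H^1_{\cK}(\Q,W(1))\subset H^1_{\cL^\perp}(\Q,W(1))$. Under the hypothesis of (3) we have $\cK_p(W)=0$, so $H^1_{\cK}(\Q,W)\subset H^1_{\cL}(\Q,W)$. The assertions about $\Ad^0$ follow from Proposition \ref{count} and Theorem \ref{criterion}. Finally $\Ad\rho=\Ad^0\rho\oplus\cO$, and both $\cO$ and $\cO(1)$ satisfy (A) by Proposition \ref{abelian}.
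\end{proof}

\subsection{Newforms of arbitrary weight and level}
Let $f$ be a newform of weight $k\geq2$, level $N$ and nebentypus $\epsilon$. Let $\fp\mid p$ run over the odd primes of its coefficient field.

\begin{definition}\label{sets}
We attach three sets of primes to $f$.
\begin{enumerate}
\item $\fp\in\op{Cong}(f)$ if there is a newform $g\neq f$ of weight $k$, level dividing $N$ and nebentypus $\epsilon$, whose semisimplified residual representation agrees with that of $f$ at a prime of $\bar\Q$ above $\fp$. We allow $g$ to be a Galois conjugate of $f$.
\item $\fp\in\op{Dih}(f)$ if $\rb_{f,\fp}$ is absolutely irreducible and is induced from the quadratic subfield of $\Q(\mu_p)$.
\item $\fp\in\op{An}(f)$ if $p\nmid N$ and either $k=2$ and $\rb_{f,\fp}|_{G_p}\simeq\chi\oplus\chi\omega$ for some $\chi$, or $k=p=3$ and $\rb_{f,\fp}|_{G_p}$ is irreducible.
\end{enumerate}
\end{definition}

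The set $\op{Cong}(f)$ is finite, and $\op{An}(f)$ is empty if $k\geq4$. The set $\op{Dih}(f)$ is also finite. Indeed, let $\fp\in\op{Dih}(f)$ with $p\nmid N$ and $p>k$. The projective image of $I_p$ has order two, and this order is $(p\pm1)/\gcd(p\pm1,k-1)$. So $p=2k-1$ or $p=2k-3$.

Fix $\fp$ such that $\rb=\rb_{f,\fp}$ satisfies (H), and put $\tau_a=\rb\otimes\omega^{-a}$. Write $N=p^nM$ with $p\nmid M$, and accordingly $\epsilon=\epsilon_p\epsilon_M$. Let $\tilde\epsilon$ be the Teichm\"uller lift of $\bar\epsilon_M$. For every $a$ we have $N(\tau_a)\mid M$ and $\epsilon_{\tau_a}=\tilde\epsilon$.

By \cite[Lemma 4.11]{DDT} there is a prime $r\geq5$, not dividing $Np$, such that $r\not\equiv1\pmod p$ and the ratio of the eigenvalues of $\rb(\op{Frob}_r)$ is not $r^{\pm1}$. Every lift of every $\tau_a$ is then unramified at $r$. The group $U=\Gamma_0(M)\cap\Gamma_1(r)$ is free. For a finite-dimensional smooth representation $V$ of $\GL_2(\Z_p)$ over $\F$, put
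\[
d(V)=\tfrac14\dim H^1(U,V\otimes\bar\epsilon_M)_\fm ,
\]
where $\fm$ is generated by the operators $T_\ell-\op{tr}\rb(\op{Frob}_\ell)$ for $\ell\nmid Npr$. The groups $H^2(U,\cdot)$ vanish, and the eigensystems in $H^0$ are Eisenstein. So $d$ is additive in exact sequences. For the same reasons, the localized $H^1$ of a lattice is free over $\cO$ and its formation commutes with reduction.

The irreducible $V$ are the representations
\[
\sigma_{j,a}=\Sym^{j-2}\F^2\otimes{\det}^a,\qquad 2\leq j\leq p+1,\quad a\in\Z/(p-1).
\]
Twisting by $\det$ multiplies $T_\ell$ by $\ell$. Let $\delta(x)$ be the number of divisors of $x$. The Eichler--Shimura isomorphism gives
\begin{equation}\label{ES}
d(\sigma_{j,a})=\sum_g\delta(M/N_g),
\end{equation}
where $g$ runs over the newforms of weight $j$, level $N_g\mid M$ and nebentypus $\tilde\epsilon$ which lift $\tau_a$. Here one factor $2$ in the definition of $d$ accounts for Eichler--Shimura, and the other for the oldforms at $r$. By Proposition \ref{count},
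\begin{equation}\label{md}
1\leq m(\tau_a)\leq d(\sigma_{k(\tau_a),a})\qquad\text{if $\tau_a$ is normalized.}
\end{equation}

\begin{lemma}\label{mult}
The following assertions hold.
\begin{enumerate}
\item If $\tau_a$ is unramified at $p$, then $d(\sigma_{p,a})\geq2$.
\item $d(\sigma_{p+1,a})\geq d(\sigma_{2,a})$.
\item If $\tau_a$ is anomalous of weight two, then $d(\sigma_{p+1,a})\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the theorems of Gross \cite{Gr} and Coleman--Voloch \cite{CV} (see \cite[Theorem 4.5]{Ed}), $\tau_a$ comes from a normalized Katz eigenform $h$ of weight one, level $N(\tau_a)$ and character $\bar\epsilon_M$. Let $A$ be the Hasse invariant. The four cusp forms
\[
Ah(q),\quad Ah(q^r),\quad h(q^p),\quad h(q^{pr})
\]
have weight $p$ and the same eigenvalues away from $Npr$. They are linearly independent, since their orders at $\infty$ differ. They are forms for the kernel $U'$ of $\bar\epsilon_M$ on $U$. Cusp forms of weight at least two for $U'$ lift to characteristic zero, and $[U:U']$ is prime to $p$. So $2d(\sigma_{p,a})\geq4$.

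(2) The permutation representation on $\mathbb P^1(\F_p)$ is $\sigma_{2,0}\oplus\sigma_{p+1,0}$. By Shapiro's lemma, $d(\sigma_{2,a})+d(\sigma_{p+1,a})$ is given by the sum \eqref{ES} in weight two, with $Mp$ in place of $M$. The newforms of level prime to $p$ contribute $2d(\sigma_{2,a})$. So $d(\sigma_{p+1,a})-d(\sigma_{2,a})$ is the contribution of the forms which are new at $p$.

(3) By \eqref{md} and the proof of (2), it is enough to find one form which is new at $p$. Let $g$ be a minimal lift of $\tau_a$. It is ordinary, and the shape of $\tau_a|_{G_p}$ gives $a_p(g)^2\equiv\tilde\epsilon(p)$. We now use Ribet's level raising argument \cite{Ri}. Let $H$ and $H'$ be the first cohomology groups of $U$ and $U\cap\Gamma_0(p)$ with coefficients in $\cO(\tilde\epsilon)$, localized at the maximal ideal of $\tau_a$. By Ihara's lemma \cite[\S4.5]{DDT} and duality, the degeneracy map $H^{\oplus2}\to H'$ is injective with torsion-free cokernel, and the trace map $H'\to H^{\oplus2}$ is surjective. If no form were new at $p$, both maps would be isomorphisms. But their composite is a $2\times2$ matrix of Hecke operators whose determinant is a unit multiple of $T_p^2-\tilde\epsilon(p)(p+1)^2$. The eigenvalue of this operator on $g$ is not a unit, a contradiction.
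\end{proof}

\begin{proposition}\label{descent}
Suppose that $\rb_{f,\fp}$ satisfies \textup{(H)} and that $\fp\notin\op{Cong}(f)$. Then some $\tau_a$ is normalized and rigid. If moreover $\fp\notin\op{An}(f)$, then some $\tau_a$ is normalized, rigid and not anomalous.
\end{proposition}
\begin{proof}
Let $K_0(p^n)\subset\GL_2(\Z_p)$ be the group of matrices which are upper triangular modulo $p^n$, and put
\[
V=\Sym^{k-2}\F^2\otimes\op{Ind}_{K_0(p^n)}^{\GL_2(\Z_p)}\bar\epsilon_p .
\]
By Shapiro's lemma and Eichler--Shimura, $d(V)=\sum_g\delta(N/N_g)$, where $g$ runs over the newforms of weight $k$, level dividing $N$ and nebentypus $\epsilon$ which lift $\rb$. So $d(V)=1$. By additivity, exactly one term $\sigma_{j,a}$ of a composition series of $V$ has $d\neq0$, and $d(\sigma_{j,a})=1$.

Put $\tau=\tau_a$. It arises in weight $j$ and level prime to $p$, so $k(\tau)\leq j$ and $k(\tau)\equiv j\pmod{p-1}$ by \cite[Theorem 4.5]{Ed}. Thus either $k(\tau)=j$, or $k(\tau)=2$ and $j=p+1$. By Lemma \ref{mult}(1), $\tau$ is ramified at $p$, so it is normalized. By \eqref{md} and Lemma \ref{mult}(2), it is rigid. We now assume that $\tau$ is anomalous and show that $\fp\in\op{An}(f)$.

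\emph{Case} (b). Here $p=j=3$. All composition factors of $V$ have the same central character, so each is $\sigma_{3,0}$ or $\sigma_{3,1}$. Inertia at $3$ acts on both $\tau_0$ and $\tau_1$ by $\omega_2^2\oplus\omega_2^6$. So both are normalized of weight $3$, and every composition factor has $d\geq1$ by \eqref{md}. Hence $\dim V=2$. This forces $k=3$ and $3\nmid N$, as required.

\emph{Case} (a). By Lemma \ref{mult}(3) we have $j=2$. We recall some facts from \cite[\S3]{AS}. A principal series representation of $\GL_2(\F_p)$ has two composition factors, of the form
\[
\Sym^i\otimes{\det}^b\quad\text{and}\quad\Sym^{p-1-i}\otimes{\det}^{b+i},\qquad 1\leq i\leq p-1 .
\]
For $e\geq p$, multiplication by $X^pY-XY^p$ embeds $\Sym^{e-p-1}\otimes\det$ in $\Sym^e$, where $\Sym^{-1}=0$. The cokernel is a principal series with $b=0$ and $i\equiv e\pmod{p-1}$.

A principal series which contains $\sigma_{2,a}$ also contains $\sigma_{p+1,a}$, so it has $d\geq2$. It therefore cannot be a subquotient of $V$. If $n\geq1$, then $V$ is induced from $K_0(p)$, so it is filtered by principal series. Hence $p\nmid N$.

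Write $k-2=e_0+t(p+1)$ with $0\leq e_0\leq p$. Then $V$ is filtered by $\Sym^{e_0}\otimes\det^t$ and by principal series. The first piece is irreducible if $e_0<p$, and is a principal series if $e_0=p$. It follows that $e_0=0$ and $t\equiv a\pmod{p-1}$.

Suppose that $t\geq1$. Then $V$ contains $\Sym^{p+1}\otimes\det^{t-1}$, so it has the further composition factor $\Sym^{p-3}\otimes\det^{t+1}=\sigma_{p-1,a+1}$. Since $\tau|_{G_p}$ is split, inertia acts on $\tau_{a+1}$ by $\omega^{p-2}\oplus1$. Thus $\tau_{a+1}$ is normalized of weight $p-1$, and $d(\sigma_{p-1,a+1})\geq1$ by \eqref{md}. This contradicts $d(V)=1$. So $t=0$, which means that $k=2$ and $\tau=\rb$.
\end{proof}

\begin{theorem}\label{main}
Let $f$ be a newform of weight $k\geq2$, of any level and nebentypus. Let $\fp$ be an odd prime such that $\rb_{f,\fp}$ is reducible or
\[
\fp\notin\op{Cong}(f)\cup\op{Dih}(f)\cup\op{An}(f).
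\]
Then the following assertions hold.
\begin{enumerate}[(a)]
\item The weak Leopoldt conjecture holds for $\Ad\rho_{f,\fp}$.
\item The fine Selmer groups of $\Ad\rho_{f,\fp}(1)$ and $\Sym^2\rho_{f,\fp}\otimes(\det\rho_{f,\fp})^{-1}\chi_p$ over $\Q_{\cyc}$ are $\Lambda$-cotorsion, and their $\mu$-invariants are zero.
\end{enumerate}
They also hold with $\rho_{f,\fp}$ replaced by any $\rho:G_{\Q,S}\to\GL_2(\cO)$ whose reduction is a twist of $\rb_{f,\fp}$.
\end{theorem}
\begin{proof}
The second representation in (b) is $\Ad^0\rho_{f,\fp}(1)$. If $\rb_{f,\fp}$ is reducible, apply Proposition \ref{abelian}. Otherwise (H) holds, and we apply Proposition \ref{descent} and Theorem \ref{residual}(2).
\end{proof}

\begin{remark}\label{obstructed}
Suppose that (H) holds, that $\ell$ divides $N$ exactly, that $\epsilon$ is unramified at $\ell$, and that $p\mid\ell+1$. Then $W(1)|_{G_\ell}$ contains the character $\omega^2$, which is trivial on $G_\ell$. By duality $H^2(\Q_S/\Q,W)\neq0$, so the criterion of \cite{DRS} fails. Theorem \ref{main} is unaffected.
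\end{remark}

\begin{remark}\label{compare}
By its last sentence, Theorem \ref{main} also covers a congruence prime of $f$ whenever $f$ is congruent, up to twist, to some newform which satisfies the hypothesis. The weight and level of that form are arbitrary. Our definition of $\op{Cong}(f)$ differs from \cite[Definition 4.4]{DRS} in two ways: we fix the nebentypus, and we count congruences between $f$ and its conjugates. The latter is forced on our method, because conjugate forms contribute separately to $m(\tau)$. The set $\op{Dih}(f)$ is not listed in \cite[Theorem 4.6]{DRS}. Outside \eqref{old} it involves only $p=2k-1$ and $p=2k-3$, and we prove nothing new about it.
\end{remark}

\begin{corollary}\label{levelone}
Let $f$ be the normalized cusp form of level one and weight $k\in\{12,16,18,20,22,26\}$. Then $\Ad\rho_{f,p}(1)$ satisfies \textup{(A)} for every odd prime $p$.
\end{corollary}
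\begin{proof}
The sets $\op{Cong}(f)$ and $\op{An}(f)$ are empty. By \cite{SD}, the only dihedral cases are $(k,p)=(12,23)$ and $(16,31)$. In both $p>k+1$, so they are covered by \cite[Theorem 4.10]{DRS}.
\end{proof}

The last assertion of the next corollary was proved in \cite[Theorem 4.12]{DRS} for curves of squarefree conductor.

\begin{corollary}\label{untwisted}
Let $f$ be a newform of weight $k\geq2$, and let $\fp\notin\op{Cong}(f)\cup\op{Dih}(f)$ be odd. If $\rb_{f,\fp}|_{G_p}$ has only scalar endomorphisms, then $\Ad^0\rho_{f,\fp}$ satisfies \textup{(A)}. In particular, for every elliptic curve $E/\Q$, the representation $\Ad^0\rho_{E,p}$ satisfies \textup{(A)} for infinitely many $p$.
\end{corollary}
\begin{proof}
Use Proposition \ref{abelian} if $\rb_{f,\fp}$ is reducible. Otherwise use Proposition \ref{descent} and Theorem \ref{residual}(3). At a supersingular prime, $E[p]$ is an absolutely irreducible $G_p$-module, and there are infinitely many such primes \cite{El}.
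\end{proof}

\section{Anomalous primes in weight two}\label{two}

Let $f$ have weight two. A prime $\fp\in\op{An}(f)$ satisfies $a_p(f)^2\equiv\epsilon(p)\pmod\fp$, and in addition $\rb_{f,\fp}$ is tamely ramified at $p$. There is a local obstruction at $p$, and Lemma \ref{orth} does not apply to $\rb_{f,\fp}$. For $p\geq5$ it does apply to the companion representation.

\begin{theorem}\label{companion}
Let $f$ have weight two, and let $\fp\in\op{An}(f)$ with $p\geq5$. Suppose that $\rb=\rb_{f,\fp}$ satisfies \textup{(H)}. Then $\rb\otimes\omega^{-1}$ is normalized of weight $p-1$. If it is rigid, then $\Ad\rho_{f,\fp}(1)$ satisfies \textup{(A)}.
\end{theorem}
\begin{proof}
Inertia at $p$ acts on $\rb\otimes\omega^{-1}$ by $\omega^{p-2}\oplus1$, so its weight is $p-1\geq4$. It is therefore not anomalous, and Theorem \ref{residual}(2) applies.
\end{proof}

For elliptic curves we can bound the $\mu$-invariant with no hypothesis on the companion.

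\begin{theorem}\label{elliptic}
Let $E/\Q$ be an elliptic curve with newform $f$, and let $p\geq5$ lie outside the finite set $\op{Cong}(f)\cup\op{Dih}(f)$. Put $Y=Y(\Sym^2\rho_{E,p})$ and $\Lambda=\Z_p[[\Gamma]]$. Then either $Y$ is finitely generated over $\Z_p$, or $Y\simeq\Lambda/p\Lambda$. In particular $\mu^{\op{fn}}(\Sym^2\rho_{E,p})\leq1$. The second alternative requires that $p\in\op{An}(f)$ and $m(E[p]\otimes\omega^{-1})\geq2$.
\end{theorem}
\begin{proof}
By Theorem \ref{main} we may assume that $p\in\op{An}(f)$ and that $\tau=E[p]$ satisfies (H). The last assertion then follows from Theorem \ref{companion}. The representation $\tau$ is normalized of weight two. Its minimal lifts have trivial nebentypus and level dividing $N$, so $f$ is the only one. Thus $\rho_{E,p}$ is minimal, and $H^1_{\cL^\perp}(\Q,W(1))=0$ by Proposition \ref{count}.

Put $T=\Ad^0\rho_{E,p}$ and $B=\mathbf A(\Sym^2\rho_{E,p})\simeq\op{Hom}(T,\mu_{p^\infty})$, so that $B[p]=W(1)$. As in Theorem \ref{criterion}, the dual of $Y_\Gamma$ is the group $C$ of classes in $H^1(\Q_S/\Q,B)$ which vanish on $H_v$ for every finite $v\in S$. We claim that restriction to $G_p$ gives an injection
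\begin{equation}\label{inj}
C\hookrightarrow H^1(\Gamma_p,B^{H_p}).
\end{equation}
Let $c\in C[p]$ be trivial on $G_p$, and lift it to $\bar c\in H^1(\Q_S/\Q,W(1))$.

Let $\ell\neq p$. By minimality, $I_\ell$ acts on $T$ either through a group of order prime to $p$, or through the powers of a unipotent element which has a single Jordan block modulo $p$. In both cases $B^{I_\ell}$ is divisible. So is $B^{H_\ell}$, because $H_\ell/I_\ell$ has order prime to $p$. Hence $H^1(H_\ell,W(1))$ injects into $H^1(H_\ell,B)$, and $\bar c$ restricts into $\cK_\ell(W(1))=\cL_\ell^\perp$.

At $p$, the class $\bar c$ lies in the kernel of $H^1(G_p,W(1))\to H^1(G_p,B)$. By local duality, this kernel annihilates the image of $H^1(G_p,T)$ in $H^1(G_p,W)$. That image contains $\cL_p$: by formal smoothness, every tangent vector to the local condition lifts to a deformation of $\rho_{E,p}|_{G_p}$ over $\Z_p[\varepsilon]/(\varepsilon^2)$. Therefore $\bar c\in H^1_{\cL^\perp}(\Q,W(1))=0$, which proves \eqref{inj}.

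The curve $E$ has good ordinary reduction at $p$. Let $\alpha$ be the unit root of $X^2-a_pX+p$, and $\eta$ the unramified character sending Frobenius to $\alpha$. The $G_p$-module $B$ has a filtration with characters $\chi_p^2\eta^{-2}$, $\chi_p$ and $\eta^2$. The first two are ramified modulo $p$, because $p\geq5$. So $H^0(G_p,B)$ has length at most
\[
v_p(\alpha^2-1)=v_p\big((p+1-a_p)(p+1+a_p)\big)\leq1 .
\]
For the last inequality, note that the two factors are positive and less than $p^2$, and that their sum is prime to $p$. For a cofinitely generated $\Z_p$-module with finite $\Gamma_p$-invariants, the order of $H^1(\Gamma_p,\cdot)$ is at most the order of the invariants. So \eqref{inj} gives $\#Y_\Gamma\leq p$.

By Nakayama's lemma $Y\simeq\Lambda/J$, where $J$ contains a power series $u$ with constant term $p$. If $J\not\subset p\Lambda$, then $Y$ is finitely generated over $\Z_p$. Otherwise $u/p$ is a unit of $\Lambda$, and $J=p\Lambda$.
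\end{proof}

We end with curves for which no odd prime is left over. The use of rational torsion to exclude $a_p\equiv\pm1$ goes back to Mazur; compare \cite{Ma}.

\begin{corollary}\label{curves}
Let $E=X_0(N)$ with $N\in\{15,17,21\}$. Then $\Sym^2\rho_{E,p}$ satisfies \textup{(A)} for every odd prime $p$.
\end{corollary}
\begin{proof}
The space $S_2(\Gamma_0(N))$ is one-dimensional, so $\op{Cong}(f)$ is empty. Since $E$ is semistable, its mod $p$ representation is reducible or surjective \cite[Proposition 2.1]{Ed2}. So $\op{Dih}(f)$ is empty.

The order of $E(\Q)_{\op{tors}}$ is divisible by $4$, so $4\mid p+1-a_p$ for odd $p\nmid N$. If $p\in\op{An}(f)$, then $a_p$ is even and congruent to $\pm1$ modulo $p$. By the Hasse bound, $(p,a_p)$ is $(3,\pm2)$ or $(5,\pm4)$. In these cases $4\nmid p+1-a_p$. So $\op{An}(f)$ is empty, and Theorem \ref{main} applies.
\end{proof}

\end{document}
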